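\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\begin{document}

\title[Graded left-symmetric structures on Witt and Virasoro algebras]
{A Short Proof of the Classification of Graded Left-symmetric Structures
on Witt and Virasoro Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Kong--Chen--Bai
classification of the compatible graded left-symmetric algebra
structures on the Witt algebra. The structure constants are computed
first in large degree, where no degenerate case occurs, and one identity
then carries the result to all degrees. No classification of modules is
used. We also supply a family of isomorphisms missing from the original
list, and we recover the classification for the Virasoro algebra.
\end{abstract}

\maketitle

\section{Introduction}

Left-symmetric algebras, also called pre-Lie algebras, are algebras whose
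commutator is a Lie bracket and whose left multiplications represent that
bracket. They occur in affine geometry, deformation theory and
mathematical physics (see the survey \cite{Bu}). A basic problem is to
find all of them with a prescribed commutator. For the Witt algebra $W$,
the graded form of this problem asks for all functions
$f:\mathbb Z\times\mathbb Z\to\mathbb C$ such that
$$x_mx_n=f(m,n)x_{m+n},\qquad x_mx_n-x_nx_m=(n-m)x_{m+n}\eqno(1.1)$$
defines a left-symmetric algebra with basis $\{x_n\mid n\in\mathbb Z\}$.

Particular solutions appear in the work of Osborn on Novikov algebras
\cite{O}, of Kupershmidt on the Virasoro algebra \cite{Ku}, and of
Chapoton on products with separated variables \cite{Cha}. Kong, Chen and
Bai \cite{KCB} found all the solutions, which form two families
$V_{\alpha,\epsilon}$ and $V^{\beta,k}$. Their theorem underlies later
classifications on larger algebras (\cite{KB}, \cite{CL}).

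The proof in \cite{KCB} has three parts. Two case analyses show that the
left regular module has one-dimensional weight spaces and is
indecomposable. The theorem of Kaplansky and Santharoubane \cite{KS} then
gives four possible types of module. Finally, each type is examined in
turn. Xu \cite{X} follows the same plan in higher rank, and the analogous
problems for anti-pre-Lie and $q$-pre-Lie algebras are also solved through
the classification of modules (\cite{BG}, \cite{LH}). We know of no
earlier proof that avoids it.

In this paper we work directly with $f$ and quote no outside result. The
case distinctions in the earlier proof come from zeros of the structure
constants and from possible coincidences of weights. For large $n$ there
are no such coincidences, and $f(\pm1,n)\ne0$. In that range a short
computation identifies the left regular module with a module of tensor
densities. Left-symmetry extends this identification to a homomorphism
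defined in all degrees. The homomorphism need not be injective, but its
kernel has dimension at most one, and the two families can be read off
from it.

We add two comments on the relation to earlier work.

$\circ$\quad The computation in Lemma 3.2 is a one-sided form of
Kaplansky's method \cite{Ka} of normalizing $x_{\pm1}$ and then solving
for $x_{\pm2}$. Studying $W$-modules through their germs at infinity is
an idea used by Iohara and Mathieu \cite{IM}. Lemmas 2.2 and 2.4 are
elementary facts that occur, in essence, in \cite{KCB}. The main new step
is Proposition 3.3, which, together with Lemma 3.1, lets us dispense with
indecomposability and with the list of degenerate modules.

$\circ$\quad The list of isomorphisms in \cite[Theorem 3.11]{KCB} needs a
correction. One has $V^{\beta,k}\cong V^{-\beta,-k}$ for every $k$, and
not only for $k=0$. We prove the corrected statement (Theorem 3.6 and
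Remark 3.7).

Section 2 sets up the equations and contains three elementary lemmas.
Section 3 treats the Witt algebra, and Section 4 the Virasoro algebra.
The ground field is $\mathbb C$, and $i,j,k,l,m,n,s$ denote integers.
``For large $n$'' means for all sufficiently large positive $n$.

\section{Preliminaries and elementary lemmas}

{\bf Definition 2.1.} An algebra is left-symmetric if
$$[x,y]z=x(yz)-y(xz)$$
for all $x,y,z$, where $[x,y]=xy-yx$. It is then said to be compatible
with the Lie algebra defined by this bracket.

The Witt algebra $W$ has the basis $\{x_n\}$ and the bracket
$[x_m,x_n]=(n-m)x_{m+n}$. Thus (1.1) is a compatible left-symmetric
structure on $W$ exactly when, for all $m,n,l$,
$$f(m,n)-f(n,m)=n-m,\eqno(2.1)$$
$$(n-m)f(m+n,l)=f(n,l)f(m,n+l)-f(m,l)f(n,m+l).\eqno(2.2)$$

For $\alpha,\mu\in\mathbb C$, the structure constants of the module of
tensor densities are
$$F(m,n)=\alpha+n+\mu m.\eqno(2.3)$$
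The function $F$ satisfies (2.2), since the right side of (2.2) for $F$
equals $n(\alpha+l+\mu n)-m(\alpha+l+\mu m)=(n-m)F(m+n,l)$. We shall
compare $f$ with $F$ by means of numbers $c_n$ such that
$$f(m,n)\,c_{m+n}=F(m,n)\,c_n.\eqno(2.4)$$
This says that multiplying the $n$-th basis vector by $c_n$ is a
homomorphism from the left regular module to the module of tensor
densities.

\medskip
{\bf Lemma 2.2.} A function $e:\mathbb Z\setminus\{0\}\to\mathbb C$
satisfies
$$(n-m)e(m+n)=ne(n)-me(m)\quad\mbox{whenever } m,n,m+n\ne0\eqno(2.5)$$
if and only if $e(n)=a+bn$ for some $a,b\in\mathbb C$.

{\bf Proof.} Affine functions satisfy the equation for all $m,n$. After
subtracting one of them, we may assume $e(1)=e(2)=0$. Then $m=1$ gives
$e(n)=0$ for all $n>0$ by induction. For $m<0$, the choice $n=1-m$ gives
$e(m)=0$.\hfill$\Box$

\medskip
{\bf Lemma 2.3.} Let $f$ be any function satisfying
$$f(m,n)\,c_{m+n}=(m+n+k)\,c_n\quad\mbox{for all }m,n,\eqno(2.6)$$
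where $c_n=0$ exactly for $n=-k$. A function
$\eta:\mathbb Z\to\mathbb C$ satisfies
$$(n-m)\eta(l)=f(n,l)\eta(n+l)-f(m,l)\eta(m+l)
\quad\mbox{whenever }m+n+l=-k\eqno(2.7)$$
if and only if $\eta(n)=(a+bn)c_n$ for some $a,b\in\mathbb C$.

{\bf Proof.} By (2.6), $f(\pm1,-k)=0$. So (2.7) with $(m,n)=(-1,1)$
forces $\eta(-k)=0$. In either direction we may therefore write
$\eta(-k-j)=e(j)c_{-k-j}$ for all $j$, with $e(0)$ arbitrary. If
$m+n+l=-k$, then (2.6) gives
$$f(n,l)\eta(n+l)=e(m)f(n,l)c_{n+l}=-me(m)c_l.$$
Hence (2.7) reads
$$c_l\,\big((n-m)e(m+n)-ne(n)+me(m)\big)=0.$$
Since $c_l\ne0$ when $m+n\ne0$, Lemma 2.2 finishes the
proof.\hfill$\Box$

\medskip
The map $\sigma:x_n\mapsto-x_{-n}$ is an automorphism of $W$. It carries
the product given by $f$ to the product given by
$f^\sigma(m,n)=-f(-m,-n)$.

\medskip
{\bf Lemma 2.4.} Two solutions $f_1,f_2$ of (2.1)--(2.2) define
isomorphic algebras if and only if $f_2=f_1$ or $f_2=f_1^\sigma$.

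{\bf Proof.} Only necessity needs proof. An isomorphism $T$ is an
automorphism of $W$. So for $y=T(x_0)$ the operator ${\rm ad}\,y$ is
diagonalizable with spectrum $\mathbb Z$. If the highest degree $i$
occurring in $y$ were positive, the vectors $({\rm ad}\,y)^jx_{i+1}$,
$j\ge0$, would have strictly increasing highest degrees. They would be
linearly independent, which is impossible for a diagonalizable operator.
In the same way no negative degree occurs in $y$. Thus
$y\in\mathbb Cx_0$, and the spectrum gives $y=\pm x_0$.

After composing with $\sigma$ if necessary, we have $T(x_0)=x_0$. Then
$T(x_n)=t_nx_n$ with $t_n\ne0$ and $t_0=1$, and $t_{m+n}=t_mt_n$ for
$m\ne n$. This also holds for $m=n$, because
$t_n=t_{2n}t_{-n}=t_{2n}/t_n$ for $n\neq0$. Such a map preserves every
product of the form (1.1).\hfill$\Box$

\section{Graded left-symmetric structures on the Witt algebra}

In Lemmas 3.1, 3.2 and Proposition 3.3, $f$ is a solution of
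(2.1)--(2.2).

\medskip
{\bf Lemma 3.1.} There is $\alpha\in\mathbb C$ such that
$f(0,n)=\alpha+n$ for large $n$.

{\bf Proof.} Put $r_n=f(0,n)-n$. Equation (2.2) with $m=0$ says
$$f(n,l)(r_{n+l}-r_l)=0.$$
For $n\ge2$, one of $f(1,n)$ and $f(n,1)$ is nonzero by (2.1), so
$r_{n+1}=r_n$ or $r_{n+1}=r_1$. Hence the sequence $r_2,r_3,\dots$
changes its value at most once.\hfill$\Box$

\medskip
{\bf Lemma 3.2.} With this $\alpha$, there are $\mu\ne0$, an integer $N$
and nonzero numbers $c_n$ $(n\ge N)$ such that (2.4) holds whenever
$n\ge N$ and $m+n\ge N$.

{\bf Proof.} Consider the products
\begin{align*}
P_j(l)&=f(j,l)f(-j,l+j)\qquad(j=1,2),\\
X(l)&=f(2,l)f(-1,l+2)f(-1,l+1),\\
Y(l)&=f(1,l)f(1,l+1)f(-2,l+2).
\end{align*}
They satisfy $X(l)Y(l)=P_1(l)P_1(l+1)P_2(l)$. Equation (2.2) gives
$$P_j(l)-P_j(l-j)=2jf(0,l),\eqno(3.1)$$
$$X(l)-X(l-1)=3P_1(l)=Y(l)-Y(l-1).\eqno(3.2)$$
Indeed, (3.1) is (2.2) at the triple $(-j,j,l)$. The two halves of (3.2)
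are (2.2) at $(-1,2,l)$ multiplied by $f(-1,l+1)$, and (2.2) at
$(-2,1,l+1)$ multiplied by $f(1,l)$.

Let $l$ be large and put $u=\alpha+l+1$. By (3.1) and Lemma 3.1,
$P_j(l)-(\alpha+l)(\alpha+l+j)$ has period $j$. Hence there are constants
$\mu,\nu,\gamma$ with $\mu+\nu=1$ such that
$$P_1(l)=(u-\mu)(u-\nu),\qquad P_2(l)=u^2+\gamma\quad(l\mbox{ even}).$$
The odd polynomial $C(u)=u^3-(1-3\mu\nu)u$ satisfies
$C(u)-C(u-1)=3(u-\mu)(u-\nu)$. So by (3.2), $X(l)=C(u)+p$ and
$Y(l)=C(u)+q$ for constants $p,q$. Therefore
$$(C(u)+p)(C(u)+q)=(u^2-\mu^2)(u^2-\nu^2)(u^2+\gamma).$$
This holds for infinitely many $u$, so it is an identity of polynomials.
The right side is even, whence $q=-p$. Putting $u=\mu$ gives
$p=\pm C(\mu)$.

Now $C(\mu)=\mu\nu(\mu-\nu)=-C(\nu)$, so we can order $\mu,\nu$ in such a
way that $p=-C(\mu)$. If $\mu\nu=0$, both orders will do, and we take
$\mu=1$. Thus $\mu\ne0$ in all cases, and
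\begin{align*}
P_1(l)&=(u-\nu)(u-\mu)=F(1,l)F(-1,l+1),\\
X(l)&=(u+\mu-\nu)(u+\nu)(u-\mu)=F(2,l)F(-1,l+2)F(-1,l+1),\\
Y(l)&=(u-\nu)(u+\mu)(u-\mu+\nu)=F(1,l)F(1,l+1)F(-2,l+2).
\end{align*}

For large $l$ all these factors are nonzero, and so is $f(1,l)$. We can
therefore choose nonzero $c_l$, for large $l$, with
$f(1,l)c_{l+1}=F(1,l)c_l$. Put $g(m,l)=f(m,l)c_{m+l}/c_l$. Replacing $f$
by $g$ does not change $P_1$, $X$, $Y$ or equation (2.2). Since
$g(1,l)=F(1,l)$, the three formulas above show in turn that
$g(m,l)=F(m,l)$ for $m=-1,2,-2$ and large $l$. Lemma 3.1 gives the same
for $m=0$. So there is $N$ such that
$$g(m,l)=F(m,l)\quad\mbox{whenever }l\ge N,\ m+l\ge N\eqno(3.3)$$
for $|m|\le2$. For $j\ge2$, equation (2.2) at $(\pm1,\pm j,l)$ expresses
$g(\pm(j+1),l)$ through values of $g(\pm1,\cdot)$ and $g(\pm j,\cdot)$,
and it involves only degrees between $l$ and $l\pm(j+1)$. As $F$
satisfies the same equation, (3.3) follows for all $m$ by induction on
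$|m|$.\hfill$\Box$

\medskip
{\bf Proposition 3.3.} The sequence $(c_n)_{n\ge N}$ extends to
$\mathbb Z$ in such a way that (2.4) holds for all $m,n$. Some of the new
terms may be zero.

{\bf Proof.} Since $\mu\ne0$, for each $s$ the quotient
$$\rho_s(m)=f(m,s)\,c_{m+s}/F(m,s)$$
is defined for large $m$. Let $S$ be the set of those $s$ for which
$\rho_s(m)$ is constant for large $m$, and call this constant $c_s$. By
Lemma 3.2, $S$ contains every $s\ge N$, and the two meanings of $c_s$
agree there.

Fix $l\in S$ and any $n$, and let $m$ be large. Multiply (2.2) by
$c_{m+n+l}$. Using $l\in S$, Lemma 3.2 for the pair $(n,m+l)$, and
equation (2.2) for $F$, we get
\begin{align*}
f(n,l)f(m,n+l)c_{m+n+l}
&=\big((n-m)F(m+n,l)+F(m,l)F(n,m+l)\big)c_l\\
&=F(n,l)F(m,n+l)c_l.
\end{align*}
That is,
$$f(n,l)\,\rho_{n+l}(m)=F(n,l)\,c_l\qquad(l\in S,\ m\mbox{ large}).
\eqno(3.4)$$
It remains to show that $S=\mathbb Z$, for then (3.4) is (2.4).

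Let $s\ne-\alpha$. The polynomial $l\mapsto F(s-l,l)$ is nonzero at
$l=s$, so it is nonzero at some $l\ge N$. For this $l$ and $n=s-l$, the
right side of (3.4) is nonzero. Hence $f(n,l)\ne0$ and $s\in S$.

Thus $S$ omits at most one integer, and every $s$ is a sum $n+l$ of two
distinct elements of $S$. Subtracting from (3.4) the same equation with
$n$ and $l$ interchanged, and using (2.1), we obtain
$$(l-n)\rho_s(m)=F(n,l)c_l-F(l,n)c_n.$$
So $s\in S$.\hfill$\Box$

\medskip
We now introduce the two families of \cite{KCB}. For
$\alpha,\epsilon\in\mathbb C$ with $\epsilon=0$ or
$\epsilon^{-1}\notin\mathbb Z$, the algebra $V_{\alpha,\epsilon}$ is
given by
$$f(m,n)=\frac{(\alpha+n+\alpha\epsilon m)(1+\epsilon n)}
{1+\epsilon(m+n)}.\eqno(3.5)$$
For $k\in\mathbb Z$ and $\beta\in\mathbb C\setminus\{k\}$, the algebra
$V^{\beta,k}$ is given by
$$f(m,n)=\begin{cases}n+k,&m+n+k\ne0,\\[2pt]
\dfrac{(n+k)(\beta-n-k)}{\beta-k},&m+n+k=0.\end{cases}\eqno(3.6)$$
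Both can be written as
$$f(m,n)=\alpha+n+mn\,h(m+n),\eqno(3.7)$$
where $\alpha=k$ in the second family, and respectively
$$h(s)=\frac{\epsilon(\alpha\epsilon-1)}{1+\epsilon s},\qquad\quad
h(s)=\frac{\delta_{s+k,0}}{\beta-k}.\eqno(3.8)$$

\medskip
{\bf Proposition 3.4.} The functions (3.5) and (3.6) satisfy
(2.1)--(2.2).

{\bf Proof.} Equation (2.1) is clear from (3.7). Equation (2.4) holds for
(3.5) with $\mu=\alpha\epsilon$ and $c_n=1+\epsilon n$, and for (3.6)
with $\alpha=k$, $\mu=1$ and $c_n=n+k$. By (2.4), equation (2.2) for $f$
multiplied by $c_{m+n+l}$ is equation (2.2) for $F$ multiplied by $c_l$.
This proves (2.2) except for (3.6) with $m+n+l=-k$. There (2.2) is
equation (2.7) for
$$\eta(n)=f(-k-n,n)=\Big(1-\frac n{\beta-k}\Big)c_n,$$
and it holds by Lemma 2.3.\hfill$\Box$

\medskip
{\bf Theorem 3.5.} Every solution $f$ of (2.1)--(2.2) is of the form
(3.5) or (3.6).

{\bf Proof.} Take $\alpha$, $\mu\ne0$ and $(c_n)$ as in Proposition 3.3.

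{\it Case (I).} No $c_n$ is zero. Then (2.4) gives $f(0,n)=\alpha+n$, so
$f(m,0)=\alpha$ by (2.1). Now (2.4) with $n=0$ reads
$\alpha c_m=(\alpha+\mu m)c_0$. As $\mu\ne0$, this forces $\alpha\ne0$,
and $c_m=(1+\epsilon m)c_0$ with $\epsilon=\mu/\alpha$. Since no $c_m$
vanishes, $\epsilon^{-1}\notin\mathbb Z$, and (2.4) is (3.5).

{\it Case (II).} $c_{-k}=0$ for some $k$. By (2.4), $F(-k-n,n)=0$ for all
$n\ge N$, which means that $\mu=1$ and $\alpha=k$. In particular $k$ is
unique, and (2.6) holds. This determines $f$ in terms of $(c_n)$ off the
line $m+n+k=0$. On the line, (2.2) and Lemma 2.3 give
$$f(-k-n,n)=(a+bn)c_n\eqno(3.9)$$
for some $a,b$. To find $c_n$, multiply (2.1) by $c_{m+n}$:
$$(n-m)c_{m+n}=(m+n+k)(c_n-c_m).$$
If $k\ne0$, then $m=0$ gives $kc_n=(n+k)c_0$. If $k=0$, then $c_n/n$
satisfies (2.5) and is affine. After multiplying $(c_n)$ by a nonzero
constant and adjusting $a,b$, we are left with two possibilities.

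{\it Case (II-1).} $c_n=n+k$. Off the line, $f(m,n)=n+k$. On it,
$f(m,n)=-m(a+bn)$ by (3.9), and (2.1) gives $a=1$. We obtain $V_{k,0}$ if
$b=0$, and $V^{\beta,k}$ with $\beta=k-1/b$ if $b\ne0$.

{\it Case (II-2).} $k=0$ and $c_n=n(n+d)$ for some $d\in\mathbb C$. By
(2.1), the odd part of the polynomial $f(-n,n)=n(n+d)(a+bn)$ is $n$.
Hence $b=0$ and $ad=1$. So $d\neq0$, and $d\notin\mathbb Z$ because $c_n$
vanishes only at $0$. With $\epsilon=1/d$, equations (2.6) and (3.9) give
$f(m,n)=n(1+\epsilon n)/(1+\epsilon(m+n))$ for all $m,n$. This is
$V_{0,\epsilon}$.\hfill$\Box$

\medskip
{\bf Theorem 3.6.} The compatible graded left-symmetric structures (1.1)
on $W$ are exactly the algebras $V_{\alpha,\epsilon}$ and $V^{\beta,k}$.
The relation of isomorphism among them is generated by
$$V_{\alpha,0}=V_{\alpha,1/\alpha}\ \ (\alpha\notin\mathbb Z),\qquad
V_{\alpha,\epsilon}\cong V_{-\alpha,-\epsilon},\qquad
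V^{\beta,k}\cong V^{-\beta,-k}.$$

{\bf Proof.} The first assertion is Proposition 3.4 together with Theorem
3.5. In (3.7), $f$ determines $\alpha=f(0,0)$, and it determines $h$
because every integer is a sum of two nonzero integers. By (3.8) there
are three possibilities. The function $h$ vanishes identically exactly
for $V_{\alpha,0}$ and $V_{\alpha,1/\alpha}$. For the other
$V_{\alpha,\epsilon}$ it vanishes nowhere, and $h(0)/h(1)=1+\epsilon$.
For $V^{\beta,k}$ it is nonzero only at $-k$, where its value determines
$\beta$. So $V_{\alpha,0}=V_{\alpha,1/\alpha}$ is the only coincidence
among the functions $f$.

Passing from $f$ to $f^\sigma$ replaces $\alpha$ by $-\alpha$ and $h(s)$
by $-h(-s)$. By (3.8), this changes the signs of both parameters in
either family. Lemma 2.4 completes the proof.\hfill$\Box$

\medskip
{\bf Remark 3.7.} In \cite[Theorem 3.11]{KCB} the last isomorphism is
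listed only for $k=0$, and the same restriction appears in
\cite[Theorem 3.7]{X}. It arises in Case (II) of the proof in \cite{KCB}.
There the structure constant of the second algebra at $(n+k,-n)$ is taken
from the first line of (3.6), although this pair lies on the exceptional
line of that algebra, whose integer parameter is $-k$.

\section{Graded left-symmetric structures on the Virasoro algebra}

The Virasoro algebra $\mathscr V=W\oplus\mathbb C\theta$ has $\theta$
central and
$$[x_m,x_n]=(n-m)x_{m+n}+\frac{n^3-n}{12}\,\delta_{m+n,0}\,\theta.$$
As in \cite{KCB}, we consider the products
$$x_mx_n=f(m,n)x_{m+n}+\omega(m,n)\theta,\qquad
\theta\theta=\theta x_m=x_m\theta=0.\eqno(4.1)$$
Such a product is a compatible left-symmetric structure on $\mathscr V$
exactly when $f$ satisfies (2.1)--(2.2) and
$$\omega(m,n)-\omega(n,m)=\frac{n^3-n}{12}\,\delta_{m+n,0},\eqno(4.2)$$
$$(n-m)\omega(m+n,l)=f(n,l)\omega(m,n+l)-f(m,l)\omega(n,m+l).\eqno(4.3)$$
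The next result is \cite[Theorems 4.1 and 4.2]{KCB}, and the solution in
it is due to Kupershmidt \cite{Ku}. Lemma 2.3 lets us treat both families
at once.

\medskip
{\bf Theorem 4.1.} Let $f$ satisfy (2.1)--(2.2). Equations (4.2)--(4.3)
have a solution if and only if $f$ is the function of $V_{0,\epsilon}$
with $\epsilon\ne0$ and $\epsilon^{-1}\notin\mathbb Z$. The solution is
then unique, namely
$$\omega(m,n)=\frac1{24}\big(n^3-n-(\epsilon-\epsilon^{-1})n^2\big)
\delta_{m+n,0}.\eqno(4.4)$$

{\bf Proof.} Let $\omega$ be a solution. By Theorem 3.5, $f$ has the form
(3.7), so (4.3) with $m=0$ gives
$$(\alpha+n+l)\,\omega(n,l)=f(n,l)\,\omega(0,n+l).\eqno(4.5)$$
Subtracting the instances $(n,l)=(-j,j)$ and $(j,-j)$, we get
$\alpha(j^3-j)/12=2j\,\omega(0,0)$ for all $j$. Hence $\omega(0,0)=0$ and
$\alpha=0$. Now $l=0$ in (4.5) gives $n\,\omega(n,0)=0$, so
$\omega(0,n)=0$ for all $n$ by (4.2). Thus (4.5) shows that
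$\omega(m,n)=\eta(n)\delta_{m+n,0}$ for some function $\eta$.

Since $\alpha=0$, the algebra given by $f$ is $V_{0,\epsilon}$ or
$V^{\beta,0}$. In both cases (2.6) holds with $k=0$ and
$c_n=n(1+\epsilon n)$, where we put $\epsilon=0$ for $V^{\beta,0}$. For
$\omega$ of the above form, (4.3) is equivalent to (2.7), that is, to
$$\eta(n)=n(1+\epsilon n)(a+bn)$$
for some $a,b$. Equation (4.2) says that the odd part $an+\epsilon bn^3$
of $\eta$ equals $(n^3-n)/24$. This is impossible for $\epsilon=0$. For
$\epsilon\ne0$ it holds exactly when $a=-1/24$ and $b=1/(24\epsilon)$,
which gives (4.4). The steps of this paragraph are equivalences, so (4.4)
is indeed a solution.\hfill$\Box$

\medskip
{\bf Corollary 4.2.} Every compatible left-symmetric structure (4.1) on
$\mathscr V$ is isomorphic to exactly one of the extensions (4.4) of
$V_{0,\epsilon}$ with $\epsilon^{-1}\notin\mathbb Z$ and either
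${\rm Re}\,\epsilon>0$, or ${\rm Re}\,\epsilon=0$ and
${\rm Im}\,\epsilon>0$.

{\bf Proof.} The map $x_n\mapsto-x_{-n}$, $\theta\mapsto-\theta$ carries
the extension with parameter $\epsilon$ to the one with parameter
$-\epsilon$. Conversely, an isomorphism between two extensions preserves
the center $\mathbb C\theta$ of $\mathscr V$. It therefore induces an
isomorphism $V_{0,\epsilon}\cong V_{0,\epsilon'}$, and
$\epsilon'=\pm\epsilon$ by Theorem 3.6.\hfill$\Box$

\end{document}
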